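# All Supersymmetric Domain Walls and $\mathcal N=2$ Critical Points of Four-Dimensional Gauged $\mathcal N=8$ Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the flat supersymmetric domain walls of four-dimensional $\mathcal N=8$ supergravity, for any gauging and with all 70 scalars. They are the gradient lines of a single superpotential on $E_{7(7)}/U(7)$ that start on the zero set of a moment map. For the $SO(8)$ gauging the holomorphic superpotential is the trace of a complex symmetric $8\times8$ matrix, and we give the Kähler potential in closed form. We prove that there is a 27-parameter family of inequivalent $\mathcal N=1$ flows out of the maximally supersymmetric vacuum, whose generic member has no residual gauge symmetry. We also prove that the $SO(8)$ and $SU(3)\times U(1)$ critical points are the only $AdS_4$ vacua of the de Wit–Nicolai theory with $\mathcal N\ge2$.

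## 1 Introduction

Strongly coupled fixed points in three dimensions, and the renormalization group (RG) flows between them, are hard to study directly. For M2-branes, holography turns them into critical points and domain walls of the de Wit–Nicolai theory [2]. Since that theory has 70 scalars, the usual strategy has been to keep only the singlets of a subgroup of $SO(8)$ [3].

Ahn and Woo [1], extending [4], treated the four-scalar $SU(3)$-invariant sector in this way. They found that one eigenvalue of the $A_1$ tensor is a superpotential and derived the BPS flow equations. The flows in that sector were mapped out numerically in [5]. After the numerical search of [6], Bobev, Fischbacher and Pilch [7] obtained a superpotential for the 14 scalars invariant under $\mathbb Z_2^3$. To our knowledge this is the largest $\mathcal N=1$ sector with a known superpotential. It contains all five known supersymmetric vacua [8]. Vacua with $\mathcal N>2$ were classified with computer assistance in [9], but we know of no classification for $\mathcal N=2$.

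This raises the question of what holds when no symmetry is imposed. We obtain four results.

1. A closed formula for the superpotential of the untruncated $SO(8)$ theory (Theorem 1).
2. For every gauging, a necessary and sufficient algebraic condition for a BPS wall to pass through a given point of the scalar manifold (Theorem 2).
3. A 27-parameter family of BPS flows whose generic member lies in no sector of singlets (Theorem 3). The sectors of [1] and [7] contain 3 and 13 parameters.
4. The classification of $\mathcal N\ge2$ $AdS_4$ vacua of the $SO(8)$ theory (Theorem 4).

Several ideas are borrowed. Algebraic constraints on BPS walls were studied in five-dimensional $\mathcal N=4$ supergravity in [10]. The description of one supercharge by a vector in the $\mathbf{912}$ is due to [11]. The associated pseudo-Kähler geometry and moment map were developed for Minkowski flux vacua in [12]. The description of $\mathcal N=2$ $AdS_4$ backgrounds by an $su(2)$ subalgebra and a vector in the $\mathbf{56}$ comes from [13].

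In section 2 we rewrite the potential and construct the superpotential. In section 3 we treat the domain walls and the critical points. Two calculations in the $SL(8)$ basis are given in the appendices.

## 2 The de Wit–Nicolai Potential

We start from an arbitrary gauging, with embedding tensor $\Theta$ in the $\mathbf{912}$, and recall the standard formulas we need [2, 9, 14]. Complex conjugation raises and lowers $SU(8)$ indices, and $|\cdot|^2$ means the sum over all index values.

Local $SU(8)$ acts on the 56-bein $\mathcal V$ from the left and the gauge group acts from the right. Write $d\mathcal V\,\mathcal V^{-1}=Q+P$, with $Q\in su(8)$ and $P^{ijkl}$ complex self-dual. Then

$$
[P,\tilde P]^i{}_j=\tfrac13\big(P^{iklm}\tilde P_{jklm}-\tilde P^{iklm}P_{jklm}\big),\qquad 
\mathcal L=\tfrac12R-\tfrac1{12}|P_\mu|^2-V. \tag{2.1}
$$

The $T$-tensor $\mathcal V\cdot\Theta$ has components $A_1^{ij}$ and $A_2{}^i{}_{jkl}$. A generator $Q+P$ of $E_{7(7)}$ acts on them by

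$$
\delta A_1^{ij}=2Q^{(i}{}_kA_1^{j)k}+\tfrac13A_2{}^{(i}{}_{klm}P^{j)klm},\qquad 
\delta A_{2\,i}{}^{jkl}=2A_{1\,im}P^{mjkl}+(\text{terms linear in }A_2). \tag{2.2}
$$

The quadratic constraint says that $X\cdot\Theta=0$ for every gauge generator $X$. It implies

$$
A_1^{ik}A_{1\,jk}-\tfrac1{18}A_2{}^i{}_{klm}A_{2\,j}{}^{klm}=-\frac{V}{6g^2}\,\delta^i_j . \tag{2.3}
$$

The gauge generators $X_u$ are labelled by real vectors $u$ in the $\mathbf{56}$. Let $u^{kl}$ be the complex components of $\mathcal Vu$, and write $\mathcal VX_u\mathcal V^{-1}=Q_X+P_X$. By eq. (2.4) of [9],

$$
Q_X{}^i{}_j=u^{kl}\big(c_1A_2{}^i{}_{jkl}+c_2\,\delta^i_kA_{1\,lj}\big)-\text{h.c.},\qquad 
P_X^{ijkl}=c_3\,u^{m[i}A_{2\,m}{}^{jkl]}+\text{dual}. \tag{2.4}
$$

We will use only that $c_1,c_2,c_3$ are nonzero real constants.

### 2.1 Decomposition along one supercharge

Let $\mathcal Y$ be the space of pairs $(\varphi,\xi)$, where $\varphi$ is a point of the scalar manifold and $\xi^i$ is a unit vector in the $\mathbf 8$. Choose an $SU(8)$ frame with $\xi=e_8$, let $a,b,c=1,\dots,7$, and define

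$$
W=A_1^{88},\qquad w^a=A_1^{8a},\qquad F_{abc}=A_2{}^8{}_{abc},\qquad D_{ab}=A_2{}^8{}_{8ab}.
$$

Self-duality gives $|P|^2=8|P^{8abc}|^2$. Equations (2.2) and (2.3) become

$$
dW=2Q^8{}_8W+2Q^8{}_aw^a+\tfrac13F_{abc}P^{8abc}, \tag{2.5}
$$

$$
V=g^2\big(\tfrac13|F|^2+|D|^2-6|W|^2-6|w|^2\big). \tag{2.6}
$$

For each gauge generator define a real function $\mu_X$ by $Q_X{}^8{}_8=i\mu_X$. From (2.4),

$$
i\mu_X=c_1u^{ab}D_{ab}+c_2u^{8a}w_a-\text{c.c.} \tag{2.7}
$$

The $u^{kl}$ are arbitrary complex numbers. Hence $D_{ab}$ and $w_a$ are linear combinations of the $\mu_X$ with smooth coefficients, and

$$
\mu=0\iff D=0\ \text{ and }\ w=0. \tag{2.8}
$$

### 2.2 The holomorphic superpotential

Dividing $\mathcal Y$ by the phase of $\xi$ gives $\mathcal Z=E_{7(7)}/U(7)$, of real dimension 84. Since $W$ is linear in $\Theta$, we may write $W=\psi(\Theta)$, where $\psi$ is a point-dependent vector in the complexified dual of the $\mathbf{912}$.

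Equation (2.5) holds for every $\Theta$, and $W,w^a,F_{abc}$ are $1+7+35$ independent linear functionals of $\Theta$. The map $[\psi]$ therefore identifies $\mathcal Z$ locally with an open part of an $E_7(\mathbb C)$ orbit in projective space. This makes $\mathcal Z$ a complex manifold of dimension 42, with $(1,0)$-forms $Q^8{}_a$ and $P^{8abc}$.

The symplectic form on the $\mathbf{912}$ defines an invariant Hermitian form $H$, which we normalize by $H(\psi,\psi)=1$. For a local holomorphic multiple $\psi_h$ of $\psi$, set

$$
\mathcal W=\psi_h(\Theta),\qquad e^{-K}=H(\psi_h,\psi_h),\qquad\text{so that}\quad |W|=e^{K/2}|\mathcal W|. \tag{2.9}
$$

By (2.5), $2Q^8{}_8=H(\psi,d\psi)$. This equals $\frac12(\bar\partial K-\partial K)$ up to an exact form. The Maurer–Cartan equation and (2.1) then give

$$
\partial\bar\partial K=2\,dQ^8{}_8=\tfrac23P^{8abc}\wedge P_{8abc}-2\,Q^8{}_a\wedge\overline{Q^8{}_a}. \tag{2.10}
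$$

The metric $K_{I\bar J}$ thus has signature $(35,7)$, and its positive part is the kinetic term in (2.1).

The form $Q^8{}_8$ is gauge invariant, and its value on the Killing vector of $X$ is $i\mu_X$. Hence $\mu$ is a moment map for the gauge group. Since $H(\psi,X\psi)\propto\mu_X$, the condition $\mu=0$ says that $K$ is stationary along the complexified gauge orbit.

### 2.3 The $SO(8)$ gauging

Let $A,B,\dots$ be indices of the $SL(8)$ that contains the gauge group. Let $\Psi_0$ be the Cayley four-form, whose 14 nonzero independent components are $\pm1$. For $L\in SL(8,\mathbb C)$ define

$$
M^{AB}=(LL^T)^{AB},\qquad \Psi^{ABCD}=(L\cdot\Psi_0)^{ABCD},
$$

and lower indices with $M_{AB}=(M^{-1})_{AB}$.

**Theorem 1.** *On a dense open subset of $\mathcal Z$, the class of $L$ in $SL(8,\mathbb C)/Spin(7,\mathbb C)$ provides local holomorphic coordinates. For the de Wit–Nicolai theory,*

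$$
\mathcal W=\tfrac18\,\delta_{AB}M^{AB},\qquad 
e^{-K}=\tfrac1{64}\,\mathrm{Re}\Big(M^{AB}\,\overline{M_{AB}}+\tfrac16\,\Psi_A{}^{BCD}\,\overline{\Psi^A{}_{BCD}}\Big). \tag{2.11}
$$

The proof is in Appendix A.

For diagonal $L$ the entries of $M$ are monomials $\prod_k\tau_k^{\pm1/2}$ in seven variables, and $e^{-K}=\prod_k\cos(\arg\tau_k)$. This is the model of [7].

To recover the $SU(3)$ sector, set three of the $\tau_k$ equal to $\tau=\frac{1+z}{1-z}$ and the other four equal to $\sigma=\frac{1+\zeta}{1-\zeta}$, so that

$$
M=\mathrm{diag}\big(\tau^{-1/2}\mathbf 1_6,\ \tau^{3/2}\sigma^{2},\ \tau^{3/2}\sigma^{-2}\big).
$$

Then

$$
e^{K/2}|\mathcal W|=\frac{\big|(1+z^3)(1+\zeta^4)+6z(1+z)\zeta^2\big|}{(1-|z|^2)^{3/2}(1-|\zeta|^2)^2}.
$$

With $z=e^{i\alpha}\tanh\frac{\lambda}{2\sqrt2}$ and $\zeta=e^{i\phi}\tanh\frac{\lambda'}{2\sqrt2}$, this is the superpotential $|z_3|$ of [1].

## 3 Supersymmetric Domain Walls and RG Flows

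### 3.1 The full scalar sector

By a domain wall we mean a configuration

$$
ds^2=e^{2A(r)}\eta_{mn}dx^mdx^n+dr^2,\qquad \varphi=\varphi(r),
$$

with vanishing vector and tensor fields. We count the Killing spinors that are independent of $x^m$. The fermion variations are [14]

$$
\delta\psi^i_\mu=2\mathcal D_\mu\epsilon^i+\sqrt2\,gA_1^{ij}\gamma_\mu\epsilon_j,\qquad 
\delta\chi^{ijk}=-2\sqrt2\,P_\mu^{ijkl}\gamma^\mu\epsilon_l-2gA_{2\,l}{}^{ijk}\epsilon^l .
$$

In a Majorana representation, $\eta\mapsto-\gamma_r\eta^*$ is an antilinear involution of the chiral spinors. Choose a basis $\eta_1,\eta_2$ that it fixes, and expand $\epsilon^i=e^{A/2}\sum_s\xi_s^i(r)\eta_s$. This involves no loss of generality. The two terms decouple, and each obeys

$$
\sqrt2\,gA_1^{ij}\xi_j=A'\xi^i,\qquad 
\sqrt2\,P_r^{ijkl}\xi_l=gA_{2\,l}{}^{ijk}\xi^l,\qquad 
\mathcal D_r\xi^i=0. \tag{3.1}
$$

The last equation lets us normalize $\xi$ and choose a frame along the wall with $\xi=e_8$ and $Q_r=0$. In that frame (3.1) consists of the flow equations

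$$
Q_r=0,\qquad P_r^{8abc}=-\frac g{\sqrt2}F^{abc},\qquad A'=\sqrt2\,g\,\mathrm{Re}\,W, \tag{3.2}
$$

together with the constraints

$$
w=0,\qquad D=0,\qquad \mathrm{Im}\,W=0. \tag{3.3}
$$

By self-duality, (3.2) fixes all 70 components of $P_r$, so it defines a vector field on $\mathcal Y$. The constraints (3.3) define a subset $\mathcal C\subset\mathcal Y$. In invariant form they read

$$
A_1^{ij}\xi_j=W\xi^i\ \text{ with }W\text{ real},\qquad A_2{}^i{}_{jkl}\,\xi_i\xi^j=0 .
$$

The system appears overdetermined, because differentiating the constraints could produce new ones. The next theorem shows that this never happens.

**Theorem 2.** *For any gauging, the flow (3.2) preserves $\mathcal C$. Every trajectory in $\mathcal C$ is a supersymmetric domain wall that solves all the field equations, and every supersymmetric domain wall arises in this way.*

*Proof.* The last assertion was shown above. For the first, (2.5) and (3.2) give

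$$
W'=-\frac{g}{3\sqrt2}|F|^2,
$$

which is real. So $\mathrm{Im}\,W$ is constant.

Now fix a gauge generator $X$ and put $j_X=\frac13F_{abc}P_X^{8abc}$. The generator $Q_X+P_X$ annihilates the $T$-tensor, because $X\cdot\Theta=0$. The $88$ component of (2.2) therefore gives

$$
j_X=-2i\mu_XW-2\,Q_X{}^8{}_a\,w^a . \tag{3.4}
$$

Differentiating $\mathcal VX\mathcal V^{-1}$ along the flow gives $Q_X'=[P_r,P_X]$. By (2.1), (3.2) and (3.4),

$$
\mu_X'=\sqrt2\,g\,\mathrm{Im}\,j_X=-2\sqrt2\,g\Big(\mu_X\,\mathrm{Re}\,W+\mathrm{Im}\big(Q_X{}^8{}_aw^a\big)\Big). \tag{3.5}
$$

By (2.7), $w^a$ is linear in the $\mu$'s. Thus (3.5) is a homogeneous linear system for $\mu$, and if $\mu$ vanishes at one value of $r$ it vanishes for all $r$. By (2.8), $\mathcal C$ is preserved.

For the field equations we complete squares, as in [1, 15]. Given arbitrary $A(r)$ and $\varphi(r)$, choose $\xi$ with $\mathcal D_r\xi=0$. Equations (2.5) and (2.6) turn the reduced action into

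$$
\begin{aligned}
\int dr\,e^{3A}\Big(3A'^2-\tfrac1{12}|P_r|^2-V\Big)
=\int dr\,e^{3A}\Big[&\,3\big(A'-\sqrt2\,g\,\mathrm{Re}\,W\big)^2-\tfrac23\Big|P_r^{8abc}+\tfrac g{\sqrt2}F^{abc}\Big|^2\\
&+g^2\big(6(\mathrm{Im}\,W)^2+6|w|^2-|D|^2\big)\Big]+2\sqrt2\,g\big[e^{3A}\,\mathrm{Re}\,W\big].
\end{aligned}
$$

Each term under the integral is quadratic in a quantity that vanishes on the trajectory. A compactly supported variation of $\varphi$ may rotate $\xi$ at an endpoint. This does not change $\mathrm{Re}\,W$ to first order, since $A_1^{ij}\xi_j=W\xi^i$ with $W$ real and $|\xi|=1$. The action is therefore stationary with respect to $A$ and all 70 scalars.

The remaining Einstein equation, $3A'^2=\frac1{12}|P_r|^2-V$, follows from (2.6), (3.2) and (3.3). The vector equations require the currents $P_r^{ijkl}P_{X\,ijkl}\propto\mathrm{Re}\,j_X$ to vanish, and they do by (3.4). $\square$

We note three consequences.

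- **Gradient flow.** Where $W\ne0$, orient $r$ so that $W>0$. On $\mu=0$, (2.5) and (2.10) bring (3.2) to the form
$$
\frac{dz^I}{dr}=-2\sqrt2\,g\,K^{I\bar J}\partial_{\bar J}\big(e^{K/2}|\mathcal W|\big),\qquad A'=\sqrt2\,g\,e^{K/2}|\mathcal W|. \tag{3.6}
$$
Up to gauge transformations, BPS walls are thus the gradient lines of (2.9) on the quotient of $\mu^{-1}(0)$ by the gauge group.

- **When an eigenvalue is a superpotential.** Let $W(\varphi)>0$ be a simple singular value of $A_1$, and choose $\xi$ with $A_1^{ij}\xi_j=W\xi^i$. In the scalar metric $\frac16|P|^2$, (2.5) gives $|\nabla W|^2=\frac1{12}|F|^2$. Hence, at every such point of the 70-dimensional manifold,
$$
V=g^2\big(4|\nabla W|^2-6W^2+|D|^2\big).
$$
The relation $V=g^2(4|\nabla W|^2-6W^2)$, found in [1] for the $SU(3)$ sector, is therefore the equality case of a general inequality. It holds exactly at the points crossed by a BPS wall with superpotential $W$.

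- **Counting supercharges.** Suppose a solution of the field equations admits a $\xi$ that obeys the first two equations of (3.1) at a single value of $r$. Theorem 2 produces a BPS wall with the same Cauchy data, which must be the given solution. The number of supersymmetries is therefore determined by linear algebra at any one point of the wall.

### 3.2 Flows without residual symmetry

We now specialize to the de Wit–Nicolai theory. The group acting effectively on $\mathcal Z$ is $G=SO(8)/\{\pm1\}$. In the gauge $\mathcal V=\exp\varphi$, the action on $\varphi$ and $\xi$ is linear.

**Theorem 3.** *Arbitrarily close to the $SO(8)$ vacuum, $\mu^{-1}(0)/G$ contains an open set that is a positive-definite Kähler manifold of complex dimension 14. The BPS walls through this set tend to the $SO(8)$ vacuum as $r\to\infty$. Modulo gauge transformations and shifts of $r$ and $A$, they form a 27-parameter family. Each has exactly $\mathcal N=1$ supersymmetry and trivial stabilizer in $G$.*

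*Proof.* Let $\Gamma=\mathbb Z_2^3\subset G_2$ be the group of sign changes of the octonion units. It acts on each eight-dimensional representation as the regular representation, and it fixes $e_8$. Counting characters in $\Lambda^2$ and $\Lambda^4$ gives the multiplicities

| | trivial character | each nontrivial character |
|---|---|---|
| $so(8)$ | 0 | 4 |
| 70 scalars | 14 | 8 |
| $T_{[e_8]}\mathbb{CP}^7$ (real) | 0 | 2 |

*A base point.* On the $\Gamma$-invariant scalars $A_1$ is diagonal. The real-analytic function $\prod_a(|A_1^{aa}|^2-|A_1^{88}|^2)$ is nonzero at the $G_2$ vacuum [1]. We can therefore choose an invariant $\varphi_0$ with two properties:

- its $\mathbf{35}_v$ part is a diagonal matrix with distinct entries;
- $|A_1^{88}|$ is a simple singular value at $t\varphi_0$ for all small $t>0$.

Let $z_*=(t\varphi_0,[e_8])$. An element of $G$ that fixes $z_*$ is a diagonal sign matrix preserving the Cayley form. The supports of the 14 terms of that form span the self-dual $[8,4]$ Hamming code, so there are 16 such matrices. Modulo $\pm1$, the stabilizer is exactly $\Gamma$.

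*The quotient.* Since $\mu$ is equivariant and $so(8)$ has no $\Gamma$-singlet, $\mu(z_*)=0$. A moment map is a submersion at points with finite stabilizer. So $\mu^{-1}(0)$ is smooth of dimension $84-28=56$ near $z_*$, and a slice transverse to the $G$-orbit has dimension 28.

Each nontrivial character occurs in this slice $8+2-4-4=2$ times. Thus $\Gamma$ acts faithfully on it, and generic nearby points of $\mu^{-1}(0)$ have trivial stabilizer.

*Positivity.* By (2.10), the metric along the orbit is $\frac1{12}|P_X|^2-2|Q_X{}^8{}_a|^2$. At $z_*$ we have $Q_X=X+O(t^2)$ and $P_X=t[\varphi_0,X]+O(t^3)$.

This form is negative, and of order one, on the seven directions orthogonal to $spin(7)$. Its Schur complement on $spin(7)$ is $\frac1{12}t^2|[\varphi_0,X]|^2+O(t^4)$, which is positive for small $t$. The complexified orbit therefore has signature $(21,7)$. Its orthogonal complement, which is the tangent space of the Kähler quotient, has signature $(14,0)$. The same holds at nearby points.

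*The flows.* On $\mathcal C$, near $\varphi=0$ and with $W>0$, (2.2) gives $W=1+O(\varphi^2)$ and $F^{abc}=2\varphi^{8abc}+O(\varphi^2)$. Then (3.2) and self-duality give

$$
\varphi'=-\sqrt2\,g\,\varphi+O(\varphi^2).
$$

So $|\varphi|$ decreases strictly and exponentially to zero. Each of these walls crosses a small sphere $|\varphi|=\text{const}$ once, transversally, which leaves $28-1=27$ parameters.

At the crossing $W$ is a simple singular value, so the bosonic fields determine $[\xi]$. It follows that distinct points of the quotient on this sphere give inequivalent walls, and that there is only one supersymmetry. It also follows that any gauge symmetry of the wall fixes $(\varphi,[\xi])$, and so is trivial. $\square$

### 3.3 $\mathcal N=2$ critical points

At an $AdS_4$ vacuum, (3.1) reduces to $A_1^{ij}\xi_j=W\xi^i$ and $A_{2\,l}{}^{ijk}\xi^l=0$, with $W>0$. Since $A_1$ is symmetric, any two solutions have a real inner product. If $\mathcal N\ge2$, there is thus a frame in which

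$$
A_1^{\alpha j}=W\delta^{\alpha j},\qquad A_{2\,\alpha}{}^{ijk}=0,\qquad \alpha=7,8. \tag{3.7}
$$

**Theorem 4.** *Up to gauge transformations, the de Wit–Nicolai theory has exactly two $AdS_4$ vacua with $\mathcal N\ge2$. They are the $SO(8)$ point and Warner's $SU(3)\times U(1)$ point.*

We first translate (3.7) into $E_7$-covariant statements.

Let $\mathfrak s\subset su(8)$ be the $su(2)$ acting on the index $\alpha$. Let $J_0\in\mathfrak s_{\mathbb C}$ be proportional to $\epsilon^{\alpha\beta}$, with eigenvalues $\pm1$. Choose $J_+\in\mathfrak s_{\mathbb C}$ with

$$
[J_0,J_+]=2J_+,\qquad [J_+,\bar J_+]=-J_0,
$$

where the bar is conjugation with respect to $E_{7(7)}$. Normalize the invariant bilinear form so that $n(x)=-\langle x,\bar x\rangle$ satisfies $n(J_+)=1$. Then $n$ is positive on compact generators and negative on noncompact ones.

Let $v$ be the vector in the complexified $\mathbf{56}=\mathbf{28}+\overline{\mathbf{28}}$ whose only component is $u^{78}$ in the $\mathbf{28}$. Let $\Omega$ be the symplectic form. Then:

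**(i)** $\mathfrak s$ annihilates $v$ and $\bar v$. Also $J_+^2=0$ on the $\mathbf{56}$, which contains only singlets and doublets of $\mathfrak s$.

**(ii)** $\Omega(v,\bar v)\ne0$, and $\Omega(v,xv)=0$ for all $x\in\mathfrak e_7$. The second statement holds because $P^{7878}=0$.

**(iii)** $\langle J_+,X_u\rangle=0$ for all $u$, and $\langle J_0,X_u\rangle$ is a fixed nonzero multiple of $\Omega(\mathrm{Im}\,v,u)$. Indeed, (2.4) and (3.7) give $Q_X{}^\alpha{}_\beta=2c_2W\,\mathrm{Re}(u^{78})\,\epsilon^{\alpha\beta}$.

**(iv)** An imaginary multiple $\mathsf R$ of $X_{\mathrm{Re}\,v}$ satisfies $[\mathsf R,J_+]=2J_+$ and $[\mathsf R,J_0]=0$. Indeed, for $u=\mathrm{Re}\,v$, (2.4) and (3.7) give $P_X=0$ and a block-diagonal $Q_X$ whose $2\times2$ block is a nonzero multiple of $\epsilon^{\alpha\beta}$.

We transport all these objects to the fixed $SL(8)$ basis with $\mathcal V^{-1}$. There (iii) implies $J_+=S+\Phi$, with $S$ a complex symmetric matrix and $\Phi$ a four-form.

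Appendix B solves (i)–(iv) according to $m=\mathrm{rank}\,S$. It shows that $m\le4$, that $n(\Phi)\ge1$, and that the possibilities are those of Table 1. For each allowed value of $m$, the subalgebra $\mathfrak s$ and the pair of lines $\{\mathbb Cv,\mathbb C\bar v\}$ are unique up to $SO(8)$.

| $m$ | $n(\Phi)$ | positive eigenvalues of $\mathsf R$ | outcome |
|---|---|---|---|
| 0 | $1$ | $\frac12,\frac12,\frac12,\frac12$ | $SO(8)$, $V=-6g^2$ |
| 1 | $\frac32$ | $1,\frac13,\frac13,\frac13$ | $SU(3)\times U(1)$, $V=-\frac{9\sqrt3}2g^2$ |
| 2 | no solution | | excluded |
| 3 | $-\frac12$ | | excluded |
| 4 | $\le0$ | | excluded |

*Table 1. The possible $\mathcal N\ge2$ critical points. The values of $V$ are those of [3].*

*Proof of Theorem 4.* It remains to show that these data determine the vacuum. In the frame (3.7), the centralizer of $\mathfrak s$ consists of $su(6)$, a $u(1)$, and the generators $P^{78kl}$. Only $su(6)$ annihilates $v$. The data therefore determine a subalgebra $su(2)\oplus su(6)$ that fixes the vacuum.

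This subalgebra has no other fixed point in $E_{7(7)}/SU(8)$. A second one would be joined to the first by a pointwise fixed geodesic, whereas

$$
\mathbf{70}=(\mathbf 1,\mathbf{15})+(\mathbf 1,\overline{\mathbf{15}})+(\mathbf 2,\mathbf{20})
$$

contains no singlet.

So there are at most two gauge orbits of $\mathcal N\ge2$ vacua. The $SO(8)$ point and the $SU(3)\times U(1)$ point [3] are two distinct orbits, and the list is complete. The $SO(8)$ point is the case $m=0$, since there $J_+$ is a combination of compact generators. $\square$

The eigenvalues in Table 1 agree with the R-charges of the four chiral superfields in the dual field theories [16]. Since Warner's point has exactly $\mathcal N=2$, Theorem 4 also reproves without a computer the result of [9] that this gauging has no vacua with $2<\mathcal N<8$.

We have not classified the $\mathcal N=1$ vacua. We have also not determined the infrared behaviour of the walls in Theorem 3, which may be singular. Theorem 2 holds for every gauging, while Theorems 3 and 4 are proved only for the original $SO(8)$ gauging.

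## Appendix A: The $SL(8)$ Basis and the Kähler Potential

A vector in the $\mathbf{56}$ is a pair $(x,y)$ of antisymmetric matrices, and $\Omega\propto\mathrm{tr}(x\tilde y-y\tilde x)$. An element of $\mathfrak e_7$ is a traceless matrix $\Lambda$ together with a four-form $\Phi$. It acts by

$$
(x,y)\mapsto\big(\Lambda x+x\Lambda^T+\Phi y,\ \ -\Lambda^Ty-y\Lambda-(*\Phi)x\big), \tag{A.1}
$$

where $(\Phi y)^{AB}=\frac12\Phi^{ABCD}y_{CD}$. With this choice of orientation, antisymmetric $\Lambda$ and self-dual $\Phi$ are compact. Symmetric $\Lambda$ and anti-self-dual $\Phi$ are noncompact.

The invariant form is a multiple of the trace form on $\Lambda$ and of the wedge pairing on $\Phi$. In the de Wit–Nicolai theory $\Theta\propto\delta_{AB}$, and $X_{(x,y)}$ is a fixed multiple of $\Lambda=x$.

*Proof of Theorem 1.* Let $\psi_0$ be the value of $\psi$ at $\varphi=0$, $\xi=e_8$. It is invariant under $Spin(7)\subset SO(8)$. Each summand of

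$$
\mathbf{912}=\mathbf{36}+\mathbf{36}'+\mathbf{420}+\mathbf{420}'
$$

contains exactly one $Spin(7)$ singlet, given by $\delta$ or $\Psi_0$. The four components of $\psi_h=L\psi_0$ are therefore constant multiples of

$$
M^{AB},\qquad M_{AB},\qquad \Psi_A{}^{BCD},\qquad \Psi^A{}_{BCD}.
$$

Only the first pairs with $\Theta$. Since $W=1$ at the origin, its coefficient is nonzero and $\mathcal W=\frac18\delta_{AB}M^{AB}$.

The stabilizer of $[\psi_0]$ in $sl(8,\mathbb C)$ preserves the line of $\delta^{AB}$, so it lies in $so(8,\mathbb C)$. It contains the maximal subalgebra $spin(7,\mathbb C)$, and it is not all of $so(8,\mathbb C)$ because $SO(8)$ moves $[e_8]$. The $SL(8,\mathbb C)$ orbit thus has dimension $63-21=42$. It is therefore open and dense in the $E_7(\mathbb C)$ orbit.

The symplectic form pairs dual summands, so

$$
H(L\psi_0,L\psi_0)=\mathrm{Re}\Big(k_1\,M^{AB}\overline{M_{AB}}+k_2\,\Psi_A{}^{BCD}\overline{\Psi^A{}_{BCD}}\Big) \tag{A.2}
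$$

for two complex constants $k_1,k_2$. We fix them by taking $L$ diagonal.

The $\Gamma$-invariant scalars generate seven commuting $su(1,1)$ algebras [7]. Their $\mathbf{35}_v$ generators $h_k$ span the diagonal traceless matrices. By (2.1), each compact generator is $\mathrm{diag}(\pm\frac i2)$ in the $\mathbf 8$ of $SU(8)$. Under it the root vectors have weight $\pm2$ and $\psi_0$ has weight $\pm1$. By (2.5), one root vector of each $su(1,1)$ annihilates $\psi_0$.

Hence $\psi_0$ generates a product of seven doublets. Normalizing $h_k$ to have eigenvalues $\pm1$ on its doublet, and writing $\bar L^{-1}L=\exp(i\sum_k\vartheta_kh_k)$, we find

$$
H(L\psi_0,L\psi_0)=H(\psi_0,\bar L^{-1}L\psi_0)=\prod_{k=1}^7\cos\vartheta_k .
$$

This is a sum of 128 distinct characters of the diagonal torus, each with coefficient $\frac1{128}$.

Now write $\bar L^{-1}L=\mathrm{diag}(e^{i\theta_A})$. The right side of (A.2) contains

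- the 8 characters $e^{2i\theta_A}$, with coefficient $k_1/2$;
- the 56 characters $e^{i(\theta_B+\theta_C+\theta_D-\theta_A)}$, with $ABCD$ in the support of $\Psi_0$, with coefficient $3k_2$;
- the complex conjugates of these terms.

These 128 characters are distinct. So $k_1=\frac1{64}$ and $k_2=\frac1{384}$, which is (2.11). $\square$

## Appendix B: Solution of the $\mathcal N=2$ Conditions

**The vector $v$.** The generator $X_{(x,y)}$ depends only on $x$. By (iii), $\mathrm{Im}\,v=(0,q)$, and the antisymmetric part of the $sl(8)$ component $\Lambda_0$ of $J_0$ is a multiple of $q$.

Thus $v=(p,y)$ with $p$ real and $\mathrm{Im}\,y=q$. By (iv), $\mathsf R$ is an imaginary multiple of $p$, so it is a Hermitian antisymmetric matrix. Inserting (A.1) in (ii) gives

$$
py=c\,\mathbf 1,\qquad \mathrm{Im}\,c\ne0,\qquad y\wedge y=-*(p\wedge p). \tag{B.1}
$$

In particular $\mathsf R$ is invertible and $q\propto\mathsf R^{-1}$.

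**A trace identity.** From $J_0(0,q)=0$ we get $\Lambda_0^Tq+q\Lambda_0=0$. By (iv), $\Lambda_0$ commutes with $q$. So $\Lambda_0$ is antisymmetric, and hence proportional to $\mathsf R^{-1}$.

Since $\langle\Lambda,J_0\rangle=-\langle[\Lambda,J_+],\bar J_+\rangle$, we obtain

$$
-\big\langle[\Lambda,J_+],\bar J_+\big\rangle=\tfrac14\,\mathrm{tr}\big(\Lambda\mathsf R^{-1}\big)\qquad\text{for all }\Lambda\in sl(8,\mathbb C). \tag{B.2}
$$

The constant $\frac14$ is fixed by taking $\Lambda=\mathsf R$.

**The matrix $S$.** From $J_+(0,q)=0$ we get $\Phi q=0$ and $S\mathsf R+\mathsf RS=0$. Together with $[\mathsf R,S]=2S$, this gives $\mathsf RS=S$. The Takagi decomposition of $S$ is therefore

$$
S=\sum_{k=1}^ms_k\,b_kb_k^T,\qquad s_k>0,\qquad \mathsf Rb_k=b_k,\qquad \mathsf R\bar b_k=-\bar b_k,
$$

with the $b_k$ orthonormal. Antisymmetry of $\mathsf R$ gives $b_k^Tb_l=0$, so $m\le4$ and $S^2=0$.

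Let $E$ be the orthogonal complement of all the $b_k$ and $\bar b_k$. Let $\mathsf R_E$ be the restriction of $\mathsf R$ to $E$, extended by zero. Since $S$ is noncompact,

$$
n(\Phi)=1-n(S)\ge1. \tag{B.3}
$$

**The four-form.** Write $\hat Sx=Sx+xS$. By (A.1), the condition $J_+^2=0$ implies that, as operators on two-forms,

$$
[\hat S,\Phi]=[\hat S,*\Phi]=0,\qquad (*\Phi)\,\Phi=\hat S^2. \tag{B.4}
$$

Let $f_i$ denote $\Phi(a_1,a_2,a_3,a_4)$ with $a_i$ replaced by $Sa_i$. The first equation of (B.4) says $f_1+f_2=f_3+f_4$. Permuting the arguments gives $f_1+f_3=f_2+f_4$ and $f_1+f_4=f_2+f_3$, so all four $f_i$ are equal.

Thus $\Phi(Sa_1,a_2,a_3,a_4)$ is an alternating form on $\mathbb C^8/\ker S$. For $m\le3$ it must vanish, which means $\iota_{b_k}\Phi=0$. The same argument for $*\Phi$ gives $b_k\wedge\Phi=0$. Hence

$$
\Phi=b_1\wedge\dots\wedge b_m\wedge\beta,\qquad \beta\in\Lambda^{4-m}E\qquad(m\le3).
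$$

It follows that $[\mathsf R_E,\Phi]=(2-m)\Phi$, while $[\mathsf R_E,S]=0$. Taking $\Lambda=\mathsf R_E$ in (B.2) gives

$$
(2-m)\,n(\Phi)=\tfrac12(4-m)\qquad(m\le3). \tag{B.5}
$$

**• $m=2$ and $m=3$.** For $m=2$, (B.5) reads $0=1$. For $m=3$ it gives $n(\Phi)=-\frac12$, which contradicts (B.3).

**• $m=4$.** Here $p$ is a multiple of the Kähler form of the complex structure defined by the $b_k$. So $y=c'p$, with $c'$ not real, and $*(p\wedge p)=\pm p\wedge p$. By (B.1), $c'^2=\mp1$, which forces the upper sign. The orientation is therefore the complex one.

The form $\Phi$ has $\mathsf R$-charge 2, so it is of type $(3,1)$. It is primitive because $\Phi q=0$. Primitive $(3,1)$-forms on $\mathbb C^4$ are anti-self-dual. Thus $n(\Phi)\le0$, which contradicts (B.3).

**• $m=0$ and $m=1$.** Equation (B.5) gives $n(\Phi)=1$ and $n(\Phi)=\frac32$ respectively.

Since $\mathrm{rank}\,S\le1$, we have $\hat S^2x=2SxS=0$ for antisymmetric $x$. Then (B.4) says that $\Phi\wedge\iota_x\Phi=0$ for every two-form $x$. A four-form with this property is decomposable [17]. So $\beta$ is the volume element of a subspace $U\subset E$ of half the dimension of $E$. Because $\Phi\wedge\bar\Phi\propto n(\Phi)\ne0$, we have $E=U\oplus\bar U$.

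Let $\Pi$ be the projection of $E$ onto $U$ along $\bar U$. For $\Lambda\in sl(E)$, the left side of (B.2) equals $n(\Phi)\,\mathrm{tr}(\Lambda\Pi)$. Comparing traceless operators on $E$ gives

$$
\mathsf R^{-1}\big|_E=4\,n(\Phi)\big(\Pi-\tfrac12\big).
$$

Thus $\mathsf R=1/(2n(\Phi))$ on $U$. This is $\frac12$ for $m=0$ and $\frac13$ for $m=1$.

Complete the $b_k$ to a set $b_1,\dots,b_4$ with an orthonormal basis of $U$. Then

$$
J_+=s\,b_1b_1^T+f\,b_1\wedge b_2\wedge b_3\wedge b_4,
$$

with $s=0$ if $m=0$. Rephasing $b_4$ makes $f>0$. The values of $n(\Phi)$ and $n(S)=1-n(\Phi)$ fix $f$ and $s$, and the sign $n(\Phi)>0$ fixes the orientation of the frame $(\mathrm{Re}\,b_k,\mathrm{Im}\,b_k)$. So $\mathsf R$ and $J_+$, and with them $\mathfrak s$, are unique up to $SO(8)$.

Finally, $\mathsf R$ fixes $p$ up to a real factor. Given $p$, (B.1) fixes $c^2$ to be a definite real number. Since $c$ is not real, it is imaginary and is determined up to sign. Therefore $v$ is determined up to scale and complex conjugation, as stated in section 3.3.
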